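\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
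\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\TZ}{Tz}
\DeclareMathOperator{\WZ}{Wz}
\DeclareMathOperator{\LZ}{Lz}
\DeclareMathOperator{\TCH}{TCH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Mayer--Vietoris for additive higher Chow groups]{The Mayer--Vietoris property for additive higher Chow groups of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the additive cycle complex of a scheme over a field $k$ with a complex of higher Chow cycles having Witt vector coefficients. From this we obtain a blow-up formula for arbitrary quasi-projective schemes and arbitrary centres, without resolution of singularities.

Our main result is that the additive higher Chow groups $\TCH_r(-,*;m)$ satisfy Zariski descent on all quasi-projective $k$-schemes if and only if $r\le0$ and $m+1$ is invertible in $k$. In this range they have Mayer--Vietoris sequences, with integral coefficients and for fixed $m$, and they form a module over the Witt vector cohomology ring.

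Finally, in the same range, we show that the additive Chow groups of $1$-cycles on a smooth variety $X$ of dimension $d$ map onto the Hodge--Witt groups $H^{d-1}(X,\W_m\Omega^j_X)$, $j\ge d$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Additive Chow groups were introduced for zero-cycles by Bloch and Esnault \cite{BE}, computed for fields by R\"ulling \cite{Ru}, and extended to a cycle complex $\TZ_r(X,*;m)$ by Park \cite{Pa}. Krishna and Levine \cite{KL} made the homology groups $\TCH_r(X,*;m)$ of a smooth projective $X$ into a module over the higher Chow ring, and deduced a projective bundle formula and a blow-up formula. They observed that the usual proofs of localization and Mayer--Vietoris are not available for these groups. Assuming resolution of singularities, they therefore constructed a different theory, with logarithmic poles at infinity, which has these properties.

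Krishna and Park later extended the module structure to smooth quasi-projective schemes \cite{KP3}. They also found a Witt vector action and a form of \'etale descent for smooth affine schemes \cite{KP2}, and identified the Milnor range of a regular semi-local ring with big de Rham--Witt forms \cite{KP4}. Pull-back maps exist for smooth projective schemes \cite{KP1} and for smooth affine schemes \cite{Kai}. R\"ulling and Saito \cite{RS} proved a descent statement for zero-cycles on the pair $(\A^1_k,(m+1)\{0\})$. These results leave open whether the groups of a general scheme can be recovered from an open cover.

The purpose of this paper is to answer that question for the additive Chow groups themselves. We say that $\TZ_r(-,*;m)$ \emph{satisfies descent on $X$} if the map
\[
\TZ_r(X,*;m)\longrightarrow R\Gamma\bigl(X_{\rm Zar},\TZ_r(-,*;m)\bigr)
\]
is a quasi-isomorphism.

\begin{mainthm}
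Let $k$ be a field, $m\ge1$ and $r\in\Z$. The following are equivalent.
\begin{enumerate}
\item $\TZ_r(-,*;m)$ satisfies descent on every quasi-projective $k$-scheme.
\item $r\le 0$ and $m+1$ is invertible in $k$.
\end{enumerate}
\end{mainthm}

No smoothness is assumed. For $X$ of pure dimension $d$, the range $r\le0$ consists of the groups $\TCH^q(X,n;m)$ with $q>d$ and $n$ arbitrary. In this range we obtain Zariski and Nisnevich Mayer--Vietoris sequences, and a new module structure, over the ring $H^*(X,\W_m\sO_X)$. For all $r$ and $m$ we extend the blow-up formula of \cite{KL} to singular and non-projective schemes (theorem~\ref{thm:blowup}).

We use the modulus condition of \cite{BE,Ru}, formed with the \emph{sum} of the divisors at infinity. This is the condition adopted in \cite{KP2,KP3,KP4,Kai}. The paper \cite{KL} uses their supremum, and its module structure and formulas are carried over to the sum condition in \cite{KP1}. We make no claim about the supremum variant.

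The proof starts from a description of $\TZ_r(X,*;m)$ by cycles on $X\times\square^n$ whose coefficients are Witt vectors with small poles at infinity. For zero-cycles over a field, related descriptions are due to Hiranouchi \cite{Hi} and Ivorra--R\"ulling \cite{IR}. The new complex is built from quasi-coherent sheaves, so descent becomes the assertion that their higher cohomology is acyclic in the cubical direction. We prove this locally on the compactified cube, and then use Serre's vanishing theorem to return to global cycles.

Several ideas come from the theory without modulus. Proposition~\ref{prop:closure} adapts Bloch's method of blowing up faces \cite{Bl}, and uses the Hilbert scheme as in Tevelev \cite{Te}. The translation in lemma~\ref{lem:local} is modelled on Suslin's equidimensionality argument \cite{Su}. The subdivision in lemma~\ref{lem:subdiv} is a form of the multiplicativity relation in Totaro \cite{To}.

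Section~\ref{sec:complexes} introduces the complex with Witt vector coefficients. Section~\ref{sec:moving} contains the global moving lemmas and the blow-up formula. In section~\ref{sec:MV} we prove that (2) implies (1). In section~\ref{sec:HW} we give the application to Hodge--Witt cohomology and prove the converse; when the characteristic divides $m+1$, descent fails on a supersingular elliptic curve.

\section{Cycle complexes}\label{sec:complexes}

Schemes are separated and of finite type over $k$, except that we shall once pass to a henselization, regarded as a limit of \'etale neighbourhoods. We write $Z^N$ for the normalization of $Z$, and we put $M=m+1$.

\subsection{Cubical objects}
We take $\square=\A^1$, with coordinate $x$ and faces $0,1$. The coordinate of \cite{KL} is $y=x/(x-1)$. Put $Y_n=(\P^1)^n\supset\square^n$, and let $F=\sum_i\{x_i=\infty\}$. The cube counts as one of its own faces.

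A cubical abelian group $A$ has face maps $\del_i^\epsilon$ and differential $\del=\sum_i(-1)^{i-1}(\del_i^1-\del_i^0)$. Its \emph{complex} is the quotient by the degenerate elements. This is isomorphic to the direct summand $\bigcap_i\ker\del_i^1$, and is an exact functor of $A$.

All our cubical groups are \emph{extended}: they also have pull-backs along the multiplication $\square^2\to\square$. Let $NA_n\subset A_n$ consist of the elements killed by every face map other than $\del^0_n$. By \cite[lemma~1.6]{Le}, the inclusion of $NA$ in the complex of $A$ is a homotopy equivalence. In particular, every homology class has a \emph{normalized} representative, that is, one all of whose faces vanish.

\subsection{Cycles with coefficients}
Valuations are trivial on $k$, of any rank, and written multiplicatively. Put
\[
\|x\|=\prod_i\max(1,|x_i|).
\]
We shall impose bounds such as $|\tau|\le\|x\|^\lambda$ at all valuations of a function field which have a centre on some base. Such a bound passes to subvarieties on which the functions are defined, as one sees by composing valuations. It passes to traces, since it holds for all conjugates. We use both facts freely.

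An \emph{$e$-cycle with coefficients} on a scheme $U$ is an element $\sum(Z,\tau_Z)$ of $\bigoplus_Zk(Z)$, where $Z$ runs over the integral closed subschemes of dimension $e$. Its \emph{carriers} are the $Z$ with $\tau_Z\neq0$. Push-forward is given by the trace, and is zero if the dimension drops. The cycle is \emph{regular} if $\tau_Z\in\sO(Z^N)$ for all $Z$. For a regular cycle and $f\in\sO(U)$ put
\[
f\cdot(Z,\tau)=\sum_{V\subset Z^N}\ord_V(f)\,(V\to U)_*(V,\tau|_V),
\]
the sum being over prime divisors. We put $f\cdot(Z,\tau)=0$ if $f|_Z=0$, and use the same convention for ordinary cycles.

A \emph{presentation} over $U$ consists of a morphism $g:W\to U$, an $e$-cycle $\beta=\sum m_VV$ on $W$ and a function $\tau\in\sO(W)$, subject to the following condition:
\begin{equation}\label{eq:P}
\parbox{0.8\textwidth}{if a valuation of a residue field of $W$ has a centre on $U$ but not on $W$, then $|\tau|<1$.}
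\end{equation}
We set $\langle\beta,\tau\rangle=\sum m_V\,g_*(V,\tau|_V)$.

A \emph{dimension condition} on $U$ is a finite family of $U$-schemes $Q_l$ and integers $d_l$. A $U$-scheme $W$ is \emph{good} if $\dim(W\times_UQ_l)\le d_l$ for all $l$; a negative bound means that the scheme is empty. We denote by $Z^\circ$ the largest good open subscheme of $Z^N$.

\begin{lem}\label{lem:pres}
Let $(W,\beta,\tau)$ be a presentation.
\begin{enumerate}
\item $\langle\beta,\tau\rangle$ is regular, and $f\cdot\langle\beta,\tau\rangle=\langle f\cdot\beta,\tau\rangle$.
\item If $W$ is good, the coefficient of each $Z$ in $\langle\beta,\tau\rangle$ vanishes on $Z^N\setminus Z^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $W$ is normal and integral and $\beta=[W]$. Choose a normal compactification $\bar W$ of $W$ over $U$. By \eqref{eq:P}, $\tau$ extends to $\bar W$ and vanishes on $\bar W\setminus W$. Let $Z$ be the image of $\bar W$, and let $\bar W\to Z_1\to Z^N$ be the Stein factorization. Then $\tau\in\sO(Z_1)$. If $\dim Z<e$, both sides of the formula in (1) vanish. So assume $\dim Z=e$.

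The trace of $\tau$ is regular on $Z^N$. Divisors contracted by $\bar W\to Z_1$ do not contribute to the formula. It therefore suffices to consider a finite normal algebra $B$ over a discrete valuation ring with uniformizer $\pi$. There the formula follows by computing the trace of $\tau$ on $B/\pi B$ from a composition series.

The image in $Z^N$ of $\{\tau\ne0\}\subset W$ is the open set where some non-leading coefficient of the characteristic polynomial of $\tau$ is non-zero. It is good if $W$ is good. This proves (2).
\end{proof}

Conversely, if $\tau\in\sO(Z^N)$ vanishes outside $Z^\circ$, then $(Z,\tau)$ is presented by $Z^\circ$. Flat pull-backs and external products are defined by pulling back, or multiplying, the presentations. They do not depend on the presentations, since the trace commutes with base change. Thus the usual identities for proper intersections with Cartier divisors \cite[chapter~2]{Fu} hold for cycles with coefficients, provided the intersections are proper on some presentation.

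\subsection{The linear cycle complex}
Fix $r\in\Z$. For schemes $W$ over $\square^n$ we use the dimension condition
\begin{equation}\label{eq:good}
\dim(W\times_{\square^n}\Phi)\le r+\dim\Phi\quad\text{for all faces }\Phi.
\end{equation}

\begin{defn}
Let $\lambda>0$ be rational and let $U$ be \'etale over $X\times Y_n$. For an integral closed $Z\subset U\setminus F$ of dimension $r+n$, let $G_Z(\lambda)$ be the group of $\tau\in k(Z)$ such that
\begin{enumerate}
\item $|\tau|\le\|x\|^\lambda$ at every valuation with a centre on $U$;
\item $\tau$, which is regular on $Z^N$ by (1), vanishes outside $Z^\circ$.
\end{enumerate}
Put $\sG_n(\lambda)(U)=\bigoplus_ZG_Z(\lambda)$ and $\LZ_r(X,n;\lambda)=\sG_n(\lambda)(X\times Y_n)$.
\end{defn}

The carriers need not meet the faces properly where the coefficient vanishes. By lemma~\ref{lem:pres}, the maps $\del_i^\epsilon=(x_i-\epsilon)\cdot(-)$ and flat pull-back make $\LZ_r(X,-;\lambda)$ an extended cubical group. It is covariant for proper maps. The face maps are $\sO$-linear.

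\begin{lem}\label{lem:qc}
$\sG_n(\lambda)$ is the \'etale sheaf attached to a quasi-coherent module on $X\times Y_n$.
\end{lem}

\begin{proof}
Let $\bar Z$ be the closure of $Z$ in $U$. Condition (1) says that ${\rm div}(\tau)+\lambda F\ge0$ on $\bar Z^N$. So $G_Z(\lambda)$ is the group of sections of a coherent sheaf on $\bar Z^N$. If $U'\to U$ is \'etale, then $\bar Z^N\times_UU'$ is the disjoint union of the $\bar Z'^N$ for the $Z'$ lying over $Z$. Both conditions are compatible with this base change.
\end{proof}

In particular, $\LZ_r(X,*;\lambda)$ commutes with separable algebraic extension of $k$.

\subsection{The additive cycle complex}
Let $T_n$ be the free abelian group on the integral closed $V\subset X\times\A^1_t\times\square^n$ of dimension $r+n$ which satisfy \eqref{eq:good} and the modulus condition
\[
M\cdot\{t=0\}\le F
\]
on the normalization of the closure of $V$ in $X\times\A^1\times Y_n$. The complex of $T$ is $\TZ_r(X,*+1;m)$. If $X$ has pure dimension $d$, one writes $\TCH^q=\TCH_{d+1-q}$.

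Such a $V$ misses $t=0$, so its closure in $X\times\P^1\times\square^n$ is finite over its image $Z\subset X\times\square^n$. Put $\tau=1/t$. The modulus condition says that $|\tau|\le\|x\|^{1/M}$ at all valuations with a centre on $X$.

Let $P=1+\sum a_jt^j\in k(Z)[t]$ be the irreducible polynomial defining $V$. By the Newton polygon, the modulus condition is equivalent to $|a_j|\le\|x\|^{j/M}$ for all $j$. As in lemma~\ref{lem:pres}(2), $V$ is good if and only if all $a_j$ vanish outside $Z^\circ$. Both conditions pass to factors and products of polynomials with constant term $1$. Therefore
\[
T_n=\bigoplus_Z\Pi(Z),
\]
where $\Pi(Z)\subset k(Z)(t)^\times$ is generated by the polynomials $1+\sum a_jt^j$ with $a_j\in G_Z(j/M)$. The face $\del_i^\epsilon$ of $P$ is the product of the norms of the $(P|_D)^{\ord_D(x_i-\epsilon)}$, for $D$ a prime divisor of $Z^N$ \cite[1.4 and 2.4]{Fu}. This formula is compatible with reduction modulo $t^M$.

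\begin{defn}
The quotient of $T_n$ obtained by reducing modulo $t^M$ is
\[
\WZ_r(X,n;m)=\bigoplus_Z\Bigl(1+\sum_{j=1}^mG_Z(j/M)\,t^j\Bigr)\subset\bigoplus_Z\W_m(k(Z)).
\]
\end{defn}

The complex $\WZ_r(X,*;m)$ is filtered by the order in $t$, with graded pieces
\begin{equation}\label{eq:gr}
\LZ_r(X,*;j/M),\qquad j=1,\dots,m.
\end{equation}
As $X$ varies, it is a complex of sheaves of $\W_m\sO$-modules. Indeed, the $j$th coefficient of a Witt product is isobaric of weight $j$ in the coefficients of each factor, and the norm is linear over Witt vectors \cite{Ru}.

\begin{thm}\label{thm:witt}
For all $X$, $r$ and $m$, the map
\[
\TZ_r(X,*+1;m)\to\WZ_r(X,*;m)
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
Let $K(Z)\subset\Pi(Z)$ be the kernel of reduction and put $K_n=\bigoplus_ZK(Z)$. We must show that $K$ is acyclic. Consider the bicubical group
\[
K_{a,b}=\bigoplus_{Z\subset X\times\square^a}K(Z\times\square^b)\subset K_{a+b}.
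\]
The identity of the complex of $K=K_{*,0}$ factors through the total complex of $K_{*,*}$. It is thus enough to show that $b\mapsto K(Z\times\square^b)$ is acyclic for each $Z$.

The group $G_{Z\times\square^b}(j/M)$ consists of the polynomials in $u_1,\dots,u_b$ with coefficients in $G_Z(j/M)$ and of degree at most $j/M$ in each $u_i$. A normalized element of $K(Z\times\square^b)$ is a quotient $P/P'$ of two of the generating polynomials, where $P\equiv P'$ modulo $t^M$ and $P=P'$ on every proper face of $\square^b$. Since $P-P'$ involves only powers $t^j$ with $j\ge M$, the function
\[
\frac{P'+u_{b+1}(P-P')}{P'}
\]
lies in $K(Z\times\square^{b+1})$. Its only non-trivial face is $P/P'$.
\end{proof}

By lemma~\ref{lem:qc} and \eqref{eq:gr}, the hypercohomology of $\WZ_r$ and of $\LZ_r$ is computed by the \v Cech complex of any finite affine cover. In particular:

\begin{cor}
For all $r$ and $m$, $\TZ_r(-,*;m)$ satisfies descent on every affine scheme.
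\end{cor}

\section{Moving lemmas}\label{sec:moving}

Until theorem~\ref{thm:blowup}, the field $k$ is separably closed. The letter $L$ denotes an integer invertible in $k$, and $\bmu_L\subset k$ is the group of $L$th roots of unity.

\subsection{Chains in a cube}
Fix $n$ and rational numbers $0<\nu\le\mu<1$. Fix also a finite set $\sZ$ of integral closed subschemes $Z\subset X\times\Phi$ of dimension $r+\dim\Phi$, for various faces $\Phi$ of $\square^n$. We assume that $\sZ$ is \emph{closed under faces}: with $Z$, it contains the closures of the images of the components of $Z^\circ$ intersected with the facets of $\Phi$. The scheme $Q=\coprod_{Z\in\sZ}Z^\circ$ satisfies \eqref{eq:good}.

On $\square^n\times\square^d$, with coordinates $(x,u)$, we use the dimension condition
\begin{equation}\label{eq:good2}
\dim W_\Psi\le\dim\Psi,\qquad\dim(Q\times_{\square^n}W_\Psi)\le r+\dim\Psi.
\end{equation}
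Here $\Psi$ runs over the faces of $\square^d$, and $W_\Psi=W\times_{\square^d}\Psi$.

\begin{defn}
A \emph{$d$-chain} is a $d$-cycle with coefficients $\sum(\Gamma,a)$ on $\square^n\times\square^d$ such that each $a$ vanishes outside $\Gamma^\circ$ and, at every valuation of $k(\Gamma)$,
\begin{align}
|a|\,\|x\|^\lambda&\le\|u\|^\lambda&&\text{for }\lambda=\nu,\mu,\label{eq:adm1}\\
|a|\,\|x\|^\mu&<1&&\text{if }\|u\|=1<\|x\|.\label{eq:adm2}
\end{align}
The chains form a cubical group. For a face $\Phi$, let $S(\Phi)$ be the complex of chains with carriers in $\Phi\times\square^d$.
\end{defn}

The identity of $\square^n$, with coefficient $1$, is a chain.

Let $X'\subset X$ be open, let $\lambda\in\{\nu,\mu\}$, and let $\alpha\in\LZ_r(X',n;\lambda)$ be carried by $\sZ$. For a $d$-chain $\gamma$, we define $\gamma^*\alpha$ by intersecting $\alpha\times\gamma$ with the $n$ divisors which cut out the diagonal of $\square^n$, and pushing forward to $X'\times\square^d$. For $\alpha=(Z,\tau)$ and $\gamma=(\Gamma,a)$, the intersection is proper on $Z^\circ\times\Gamma^\circ$, and it lies on the good scheme $W=Z^\circ\times_{\square^n}\Gamma^\circ$.

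The function $a\tau$ on $W$ satisfies \eqref{eq:P} over $X'\times\square^d$. To see this, take a valuation with a centre on $X'\times\square^d$ but not on $W$. If $\|x\|>1$, use \eqref{eq:adm2}. Otherwise it has centres on $Z^N$ and $\Gamma^N$, at one of which the coefficient vanishes. Also $|a\tau|\le\|u\|^\lambda$ by \eqref{eq:adm1}. Hence
\[
\gamma^*\alpha\in\LZ_r(X',d;\lambda),\qquad\del(\gamma^*\alpha)=(\del\gamma)^*\alpha.
\]
The same construction applies on each face. If $\gamma$ lies in the facet $x_i=\epsilon$, then intersecting with the $i$th divisor first gives $\gamma^*\alpha=\gamma^*(\del_i^\epsilon\alpha)$.

\begin{lem}\label{lem:cone}
The trace to $k$ in degree zero is a quasi-isomorphism $S(\Phi)\to k$.
\end{lem}

\begin{proof}
Choose $L\ge n$ and distinct $\zeta_1,\dots,\zeta_n\in\bmu_L$. On the curve $C=\P^1_s\setminus\bmu_L$ put
\[
u_0=\frac{s^L}{s^L-1},\qquad\rho_i=\frac{s}{s-\zeta_i}.
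\]
Then $u_0:C\to\square$ is finite, its faces are $L[0]$ and $L[\infty]$, and $\|\rho\|\le\|u_0\|$. For $c\in\Phi(k)$, define the cone of $(\Gamma,a)$ by the presentation $W=\Gamma^\circ\times C$, with coefficient $a/L$, cube coordinates $(u_0,u)$ and
\[
x_i'=x_i+\rho_i(c_i-x_i).
\]
We have $\|x'\|\le\|x\|\,\|u_0\|$, which gives \eqref{eq:adm1} and \eqref{eq:adm2}. Condition \eqref{eq:P} follows from \eqref{eq:adm2} for $(\Gamma,a)$.

We check \eqref{eq:good2} for general $c$. Over $s=0$ it holds because $\Gamma^\circ$ is good. At a point with $s\ne0$ all $\rho_i$ are non-zero, so $c\mapsto x'$ is an automorphism of $\Phi$. For general $c$, this part of $Q\times_{\square^n}W_\Psi$ therefore has dimension at most
\[
\dim(Q\times_{\square^n}\Phi)+\dim W_\Psi-\dim\Phi\le r+\dim\Psi.
\]

On any finite set of chains, the cone is thus a homotopy from $(\Gamma,a)$ to $\{c\}\times\square^d$ with coefficient $\Tr_{\Gamma/\square^d}(a)$. This trace is a polynomial bounded by $\|u\|^\mu$. It is constant because $\mu<1$. The resulting chain is therefore degenerate for $d>0$, and the lemma follows.
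\end{proof}

For a union $\Lambda$ of faces, put $S(\Lambda)=\sum_{\Phi\subset\Lambda}S(\Phi)$. Then $S(\Lambda\cap\Lambda')=S(\Lambda)\cap S(\Lambda')$. By lemma~\ref{lem:cone} and Mayer--Vietoris, these complexes have the homology of the corresponding subsets of $[0,1]^n$. In particular,
\[
H_n\bigl(S(\square^n)/S(\del\square^n)\bigr)=k,
\]
generated by the identity. We call the class of a relative cycle its \emph{degree}. Up to sign, it is computed by taking the part of the boundary which lies in $x_1=0$ and in no other facet, and repeating with $x_2,\dots,x_n$. This proves the next result.

\begin{prop}\label{prop:move}
Let $\gamma$ be a relative $n$-cycle of degree $e$. There are chains $\eta$ in $\square^n$ and $\eta_{i,\epsilon}$ in its facets such that, modulo degenerate cycles,
\[
\gamma^*\alpha-e\alpha=\del(\eta^*\alpha)+\sum_{i,\epsilon}\eta_{i,\epsilon}^*(\del_i^\epsilon\alpha)
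\]
for all $\alpha$ as above.
\end{prop}

\begin{remk}\label{rem:product}
Suppose that $B_1,\dots,B_n$ are $1$-chains in $\square$ with $\del B_i=[1]-[0]$, presented by smooth curves on which $x$ and $u$ are non-constant. Let $E_i\supset\{0,1\}$ be the set of values of $x$ at the points where $u\in\{0,1\}$. The products of these curves satisfy \eqref{eq:good2} as soon as
\[
\dim\bigl(Q\cap\{x_i\in E_i\text{ for }i\in I\}\bigr)\le r+n-|I|\quad\text{for all }I.
\]
Then $\prod B_i$ is a relative cycle of degree $1$.

The inequalities hold when all $E_i=\{0,1\}$. They persist when one $E_i$ is enlarged by points outside a finite set, namely the constant values of $x_i$ on components of the above intersections. So they can be arranged, one $i$ at a time, whenever $E_i\setminus\{0,1\}$ can be made to avoid any given finite set.
\end{remk}

\subsection{Lowering the order of pole}
The hypothesis on $m+1$ in the main theorem is used only through the following result.

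\begin{prop}\label{prop:lower}
Suppose that $1/\mu$ is not an integer which is zero in $k$. Then $\LZ_r(X,*;\nu)\to\LZ_r(X,*;\mu)$ is a quasi-isomorphism for all $\nu<\mu$ close enough to $\mu$.
\end{prop}

\begin{proof}
Call a pair of integers $(i,j)$, with $i\ge0$ and $j\ne0$, \emph{allowed} if $i+\mu|j|<\mu L$, and if moreover $i>\mu|j|$ in case $j<0$.

\smallskip\noindent
{\bf Step 1.} \emph{For a suitable $L$, every $\kappa\in\Z/L$ satisfies $i+j\kappa=0$ for some allowed pair.}

Let $R=\lceil1/\mu\rceil$, and consider the $R$ points $l\kappa/L$, $0\le l<R$, of $\R/\Z$. Two of them are at distance at most $1/R$. So there are $1\le l<R$ and $0\le i\le L/R$ with $i\pm l\kappa=0$. We can have $i<L/R$ unless the points are equally spaced, in which case $R\kappa=0$. Put $j=\pm l$, with $j>0$ if $i=0$. As $\mu l<1$, the pair is allowed provided $i+1\le\mu L$.

If $1/R<\mu$, this holds for all large $L$. If $1/R=\mu$, then $R$ is invertible in $k$, and we take $L=R^2$. Then $i<L/R$ gives $i+1\le\mu L$. In the equally spaced case we use the allowed pair $(0,R)$.

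\smallskip\noindent
{\bf Step 2.} For an allowed pair, $x_0\in k$ and $c\in k^\times$, consider the curve
\[
u=s^L,\qquad x=x_0+cs^j,\qquad a=s^i,
\]
where $s\in\A^1$ if $j>0$, and $s\in\G_m$ if $j<0$. It satisfies \eqref{eq:adm2}, and for $\nu$ close to $\mu$ it satisfies
\begin{equation}\label{eq:gain}
|a|\,\|x\|^\mu\le\|u\|^\nu.
\end{equation}
Put $e_\zeta=[x_0+c\zeta]-[x_0]$. The boundary of the curve is $\sum_{\zeta\in\bmu_L}\zeta^ie_{\zeta^j}$.

Identify the span of the $e_\zeta$ with the semi-simple algebra $k[\bmu_L]$. If we let the pair vary and replace $c$ by its multiples under $\bmu_L$, the boundaries span an ideal. By step 1, no character $\zeta\mapsto\zeta^\kappa$ kills this ideal. Thus $e_1$ is the boundary of a linear combination of such curves.

Apply this with $c=1-x_0$ and with $c=-x_0$, and subtract. We get $B$ with $\del B=[1]-[0]$. The end points of its curves, other than $0$ and $1$, move with $x_0$. So remark~\ref{rem:product} provides, for any $\sZ$, a relative cycle $\gamma=\prod B_i$ of degree $1$ satisfying \eqref{eq:gain}. Then $\gamma^*$ lowers the order of pole from $\mu$ to $\nu$. By proposition~\ref{prop:move}, every normalized element of $\LZ_r(X,*;\mu)/\LZ_r(X,*;\nu)$ is a boundary.
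\end{proof}

\subsection{Moving the closure}
The monomial maps used in \cite{Bl} do not respect the modulus. We correct this by applying them only near the ends of each interval, after extracting roots of high order.

\begin{prop}\label{prop:closure}
Let $X$ be open in a projective scheme $\bar X$. There is a relative $n$-cycle $\gamma$ of degree $\pm1$ such that, for all $\alpha$ carried by $\sZ$, the closures in $\bar X\times\square^n$ of the carriers of $\gamma^*\alpha$ satisfy \eqref{eq:good}.
\end{prop}

\begin{proof}
{\bf Step 1: a fan.} For $J\subset\{1,\dots,n\}$ and $\epsilon\in\{0,1\}^J$, let $\G_m^J$ act on $\bar X\times Y_n$ by scaling the $x_i-\epsilon_i$. Let $\bar Z\subset\bar X\times Y_n$ be the closure of a member of $\sZ$ of dimension $r+n$. In an equivariant projective embedding of the Hilbert scheme, the non-zero coordinates of $g\mapsto g^{-1}\bar Z$ are multiples of finitely many characters $g^\kappa$.

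Choose a rational simplicial fan with support $\R^n_{\ge0}$ such that the functions $\min_\kappa\langle\kappa,-\rangle$, for all $J$, $\epsilon$ and $Z$, are linear on every cone. Order its rays and choose a non-zero lattice vector on each. A cone $\sigma\subset\R^J$ of dimension $|J|$ gives a matrix $A_\sigma$, with these vectors as columns, and a monomial endomorphism $w\mapsto w^\sigma$ of $\A^J$. By the choice of the fan, the map $w\mapsto(w^\sigma)^{-1}\bar Z$ extends to $\A^J$. We obtain a closed subscheme
\[
\sY\subset\A^J\times\bar X\times Y_n
\]
whose fibres over $\A^J$ have dimension $r+n$.

Put $\beta_J=\sum_\sigma\sgn(\det A_\sigma)\,[u\mapsto u^\sigma]$. The faces $u_j=0$ map into coordinate hyperplanes. The faces $u_j=1$ correspond to the walls of the cones, and the interior walls cancel. So, modulo maps into coordinate hyperplanes,
\begin{equation}\label{eq:beta}
\del\beta_J=\sum_{i\in J}\pm\,\beta_{J\setminus\{i\}}\times\{x_i=1\},
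\end{equation}
with the same signs as for the identity of $\square^J$.

\smallskip\noindent
{\bf Step 2: the chain.} Take $L$ larger than all column sums of the $A_\sigma$, and a general $c\in k^n$. Define a finite correspondence $\theta_i$ from $\A^1$ to $\A^1$, and a $1$-chain $\omega_i$, by
\[
\theta_i(v)=\frac1L\sum_{w^L=v}\bigl([c_iw]-[1+c_iw]\bigr),\qquad
\omega_i=\frac1L\sum_{\zeta\in\bmu_L}[u\mapsto\zeta c_i+u].
\]
Then $\theta_i(0)=[0]-[1]$ and $\theta_i(1)+\del\omega_i=0$. Put
\[
\gamma=\sum_J\sgn(J)\Bigl(\bigl(\textstyle\prod_{i\in J}\theta_i\bigr)\circ\beta_J\Bigr)\times\textstyle\prod_{i\notin J}\omega_i,
\]
where the source coordinates of $\beta_J$ come first and $\sgn(J)$ is the sign of the shuffle. By \eqref{eq:beta}, the terms $\theta_i(1)$ and $\del\omega_i$ of $\del\gamma$ cancel in pairs. So $\del\gamma$ lies in $\del\square^n$.

Each component of $\gamma$ has a constant coefficient. It is parametrized by $w\in\A^n$, for suitable $\zeta_i\in\bmu_L$, as follows:
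\begin{align*}
u_i&=w_i^L,& x_i&=\epsilon_i+\zeta_ic_i(w_J^\sigma)_i&&(i\in J),\\
u_i&=w_i,& x_i&=\zeta_ic_i+w_i&&(i\notin J).
\end{align*}
The choice of $L$ gives $\|x\|\le\|u\|$, hence \eqref{eq:adm1} and \eqref{eq:adm2}. Stratify $\A^n$ by the vanishing of the $w_j$, $j\in J$. On a stratum, some $x_i$ equal $\epsilon_i$, and the others are moved transitively by $c$. The dimension count in lemma~\ref{lem:cone} gives \eqref{eq:good2} for general $c$. Thus $\gamma$ is a relative cycle.

Only one term contributes to its degree. It has $J=\{1,\dots,n\}$ and $\epsilon=0$, and $\sigma$ is the unique cone meeting each $\R^l\times0$ in dimension $l$. Hence the degree is $\pm1$.

\smallskip\noindent
{\bf Step 3: the closure.} The components of the pull-back of $Z^\circ$ to $X\times\A^n_w$ lie over no proper face. Their closures are therefore contained in
\[
\bigl\{(p,w)\in\bar X\times\A^n:\ \bigl(w_J,\,p,\,(\epsilon_i+\zeta_ic_i)_{i\in J},\,(\zeta_ic_i+w_i)_{i\notin J}\bigr)\in\sY\bigr\}.
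\]
Consider a face with $l$ free coordinates in $J$ and $l'$ outside $J$. The part of $\sY$ over the corresponding values of $w_J$ has dimension $r+n+l$. In it we fix $n-l'$ of the coordinates of $Y_n$ at general values. What remains has dimension at most $r+l+l'$, as required.
\end{proof}

\subsection{Blow-up formula}

\begin{thm}\label{thm:blowup}
Let $k$ be any field and $f:X'\to X$ a projective morphism of quasi-projective $k$-schemes. Suppose that $f$ is an isomorphism over the complement of a closed subscheme $B$, and put $B'=f^{-1}(B)$. For all $r$ and $m$, push-forward gives a distinguished triangle
\[
\TZ_r(B',*;m)\to\TZ_r(X',*;m)\oplus\TZ_r(B,*;m)\to\TZ_r(X,*;m)\xrightarrow{+1}.
\]
\end{thm}

\begin{proof}
By theorem~\ref{thm:witt} and \eqref{eq:gr}, it suffices to treat $\LZ=\LZ_r(-,*;\mu)$ with $0<\mu<1$. We may assume $k$ separably closed.

Let $U=X\setminus B$. Let $A\subset\LZ(U)$ consist of the cycles whose coefficients satisfy $|\tau|\le\|x\|^\mu$ at all valuations with a centre on $X$. This subgroup is stable under pull-back by chains, and it contains $A'=\LZ(X)/\LZ(B)$. An element of $A$ lies in $A'$ if the closures of its carriers in $X\times\square^n$ are good. Applying propositions~\ref{prop:move} and~\ref{prop:closure} to a normalized element, we see that $A/A'$ is acyclic.

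By the valuative criterion, $X$ and $X'$ give the same $A$. So $\LZ(X')/\LZ(B')\to\LZ(X)/\LZ(B)$ is a quasi-isomorphism.
\end{proof}

\section{The Mayer--Vietoris property}\label{sec:MV}

\subsection{Covers coming from the projective line}
Let $k$ be separably closed, $r\le0$ and $0<\mu<1$. We now write
\[
\LZ(X)=\bigcup_{\nu<\mu}\LZ_r(X,-;\nu),\qquad\sG_j=\bigcup_{\nu<\mu}\sG_j(\nu).
\]
Let $X$ be quasi-projective and $z:X\to\P^1$ a morphism. Let $X_1,X_2$ be the preimages of two affine opens covering $\P^1$, and put $X_{12}=X_1\cap X_2$. Define the extended cubical group $E$ by the exact sequence
\begin{equation}\label{eq:E}
0\to\LZ(X)\to\LZ(X_1)\oplus\LZ(X_2)\to\LZ(X_{12})\to E\to0.
\end{equation}

\begin{prop}\label{prop:P1}
The complex of $E$ is acyclic.
\end{prop}

The proof needs three lemmas. We first localize \eqref{eq:E} on the cube. Pushing $\sG_j$ forward to $Y_j$ from $X\times Y_j$ and from its three open subsets gives an exact sequence of quasi-coherent sheaves
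\begin{equation}\label{eq:M}
0\to\sA_j\to\sA_j^1\oplus\sA_j^2\to\sA_j^{12}\to\sM_j\to0.
\end{equation}
The sheaf $\sM_j=\bigoplus_Z\sM_Z$ is a direct sum over carriers. Let $V(Z)\subset\P^1\times Y_j$ be the closure of the image of $Z$. Then $\sM_Z$ is the first higher direct image of a quasi-coherent sheaf on $V(Z)$. Hence
\begin{equation}\label{eq:finite}
\sM_Z=0\text{ on the open set over which }V(Z)\to Y_j\text{ is finite.}
\end{equation}

Fix $n$, put $n'=2n+1$, and embed $Y_j$ in $Y_{n'}$ as $Y_j\times0$ for $j\le n'$. The normalizations $N\sA$, $N\sA^1$, $N\sA^2$, $N\sA^{12}$ and $N\sM$, cut off above degree $n'$, are complexes of quasi-coherent sheaves on $Y_{n'}$. Let $\sK$ be the total complex of
\[
N\sA\to N\sA^1\oplus N\sA^2\to N\sA^{12},
\]
with $N\sA_j^{12}$ in degree $j$.

\begin{lem}\label{lem:K}
The map $\sK\to N\sM$ is a quasi-isomorphism, and $H_n(\Gamma(\sK))\cong H_n(E)$.
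\end{lem}

\begin{proof}
A point $b\in Y_j$ lies on at most one of the closed facets $x_i=0$ and $x_i=1$. For a facet through $b$, the face map followed by the degeneracy is an idempotent of the stalk of \eqref{eq:M} at $b$, with the same kernel as the face map. These idempotents commute. So the normalized stalks form a direct summand of an exact sequence. The second assertion follows from \eqref{eq:E} and \cite[lemma~1.6]{Le}.
\end{proof}

\subsection{A local moving lemma}
Let $j\ge n$ and $b\in Y_n\subset Y_j$. Let $\Phi_b$ be the smallest closure of a face that contains $b$. We call a carrier $Z\subset X\times\square^j$ \emph{movable at $b$} if
\begin{enumerate}
\item[(a)] $V(Z)$ does not contain $\P^1\times\Phi_b$;
\item[(b)] in a neighbourhood of $b$, the map $V(Z)\to Y_j$ is finite outside $Y_n$.
\end{enumerate}
These conditions are open in $b$, and they pass to the face $x_j=0$ for $j>n$.

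For $n\le j\le n'$, let $\sP_j\subset N\sM_j$ be the subsheaf of sections which vanish outside $Y_n$, and whose germ at each $b\in Y_n$ is carried by cycles movable at $b$. For $j=n$ we also require the last face to vanish. This defines a subcomplex $\sP\subset N\sM$ supported on $Y_n$.

\begin{lem}\label{lem:local}
The complex $\sP$ is exact in all degrees other than $n'$.
\end{lem}

\begin{proof}
Let $n\le j<n'$ and $b\in Y_n$. Let $\xi$ be a germ of $\sP_j$ at $b$ all of whose faces vanish. Let $S$ and $R$ be the henselizations of $Y_j$ at $b$ and of $Y_{j+1}$ at $(b,0)$. By \eqref{eq:finite}, the stalk of $\sP_{j+1}$ is the normalized part of the sum of the stalks of the $\sM_Z$ with $Z$ movable. The face maps are linear and $R$ is faithfully flat over the local ring. So it suffices to lift $\xi$ after tensoring with $R$.

\smallskip\noindent
{\bf Step 1: choices.} Take a finite set of carriers containing those of $\xi$, by adding their faces through $b$. Let $V$ be the union of the corresponding $V(Z)$. It satisfies (a) and (b). Choose $\nu<\mu$ bounding the poles of a representative of $\xi$, and of the sections over $X_1$ and $X_2$ which show that its faces vanish. Choose integers $e$ and $L$, with $L$ invertible in $k$, such that $\nu<e/L<\mu$.

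Let $I=\{i:x_i(b)=\infty\}$ and $I_0=\{i:x_i(b)\in\{0,1\}\}$. Define $\theta:\A^j_s\to Y_j$ by
\[
x_i=s_i^{-L}\quad(i\in I),\qquad x_i=s_i\quad(i\notin I).
\]
It is finite flat of degree $L^{|I|}$ over a neighbourhood of $b$, and \'etale outside $F$. There is exactly one point $b'$ above $b$, and it has the same residue field.

By (a), there are $z_0\in\P^1(k)$ and $v\in k^j$, with $v_i=0$ for $i\in I_0$, such that
\begin{equation}\label{eq:choice}
(z_0,\theta(b'+v))\notin V.
\end{equation}
We take $z_0$ different from the constant values of $z$ on components of the intersections of the $Z^\circ$ with faces. Changing the coordinate on $\P^1$, we assume $z_0=0$.

\smallskip\noindent
{\bf Step 2: translation by $uv/z$.} Let
\[
T=\{(z,w,u)\in\P^1\times\A^2:u=zw\}
\]
be the blow-up of $\A^2$ at the origin. It is a line bundle over $\P^1$. The divisor $u=0$ is the sum of the zero section and the fibre over $z=0$. Put
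\[
\tilde V=\{(z,w,u,s')\in T\times\A^j:(z,\theta(s'+wv))\in V\},
\]
and let $V_1\subset\A^2\times\A^j$ be its image, which is closed. Map $V_1$ to $Y_{j+1}$ by $(\theta(s'),u)$.

The fibre of $V_1$ over $(b,0)$ is finite. Indeed, $u=0$ and $w\neq0$ force $z=0$, and we apply \eqref{eq:choice}. We may assume that $(0,0,b')\in V_1$, since otherwise $\xi=0$. Then $V_1\otimes R$ has an open and closed piece $\Spec R_1$, local and finite over $R$, with this closed point. As $R_1$ is henselian, the map $\theta(s'+wv):\Spec R_1\to Y_j$ lifts uniquely to $\Spec S$.

Let $X'$ be one of $X_1,X_2,X_{12}$, and let $(Z,\tau)$ be a section of $\sG_j(\nu)$ over $X'\times\Spec S$, with $Z$ in our finite set. Let $Z_\theta$ be the normalization of the pull-back along $\theta$ of the closure of $Z$ in $X'\times Y_j$. The scheme $Z_\theta\times_{\P^1}T$ is finite over $X'\times V_1$, by $s'=s-wv$. Let $\bar W$ be its pull-back to $\Spec R_1$. It is finite over $X'\times\Spec R$, and it maps to $\Spec S$, so $\tau$ pulls back to $\bar W$. Put
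\[
\tilde\tau=\tau\prod_{i\in I}(s_i/s_i')^e.
\]
Since $e>L\nu$, the function $\tau\prod_{i\in I}s_i^e$ is regular, and it vanishes outside the preimage of $Z^\circ$. Let $W\subset\bar W$ be the part of this preimage where $\prod_{i\in I}s_i'\ne0$. Then $(W,[W],\tilde\tau)$ is a presentation, and $\tilde\tau$ has poles of order at most $e/L$ along $F$.

The only facets meeting $\Spec R$ are $u=0$ and those with $i\in I_0$. The latter are not moved by the translation. Now $W$ is a limit of smooth schemes over $Z^\circ$, so it is good, by the choice of $z_0$. We have defined
\[
H(Z,\tau)=\langle[W],\tilde\tau\rangle\in\sG_{j+1}(X'\times\Spec R).
\]
The same formulas define $H$ on the facets. By lemma~\ref{lem:pres}, $H$ commutes with the face maps for $i\in I_0$. It also commutes with restriction in $X'$, so $H(\xi)$ is defined in $\sM_{j+1}\otimes R$, and its faces for $i\in I_0$ vanish.

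On the zero section of $T$ we have $s'=s$. Thus
\[
\del_{j+1}^0H(Z,\tau)=L^{|I|}(Z,\tau)+(\text{cycles lying over }z=0).
\]
The last term is zero in $\sM_j$, by \eqref{eq:finite}. So $L^{-|I|}H(\xi)$ lifts $\xi$.

\smallskip\noindent
{\bf Step 3: the new carriers are movable.} Their images lie in the closure $V^+$ of the image of $\tilde V$ in $\P^1\times Y_{j+1}$. Over $z\neq0$, the map $T\to\P^1\times\A^1_u$ is an isomorphism. So near $(b,0)$, the set $V^+$ agrees with the image of $\tilde V$ outside $z=0$. In particular, its restriction to $u=0$ is contained in $V\cup\{z=0\}$. This gives (a), and it gives (b) along $u=0$.

Suppose that $V^+$ contains the whole fibre $\P^1$ over a point with $u\ne0$. Then $V_1$ contains the line $\A^1_w\times\{(u,s')\}$ for some $s'$ above that point. The set of $(u,s')$ for which $V_1$ contains this line is closed, and it does not contain $(0,b')$. Its image therefore misses a neighbourhood of $(b,0)$. This proves (b).
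\end{proof}

\subsection{Subdivision}
The next lemma turns a relation in hypercohomology into a relation between cycles.

\begin{lem}\label{lem:subdiv}
The map $H_n(E)\cong H_n(\Gamma(\sK))\to\HH_n(Y_{n'},\sK)$ is injective.
\end{lem}

\begin{proof}
Let $\eta$ be a cycle in $\Gamma(\sK)$ whose class maps to zero. It lies in a coherent subcomplex $\sK'\subset\sK$, and we may assume that it vanishes in $\HH_n(Y_{n'},\sK')$. Only finitely many carriers occur in $\sK'$. Enlarge them to a set $\sZ$ closed under faces. By Serre's theorem, there is an $\ell\ge1$ such that the terms of $\sK'(e_1\ell,\dots,e_{n'}\ell)$ have no higher cohomology for all $e_i\in\{1,2\}$.

Fix an integer $K>1/\mu$. Take coprime polynomials $h,h'\in k[x]$ of degree $\ell$, non-zero at $0$ and $1$, and put
\[
P=h^K+h'^K,\qquad P'=xP-h^K.
\]
For general $h,h'$, the degree of $P$ is $K\ell$, and the zeros of $PP'$ avoid any given finite set. Let $D,D'$ be the divisors of zeros of $h,h'$. Consider the curves
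\[
\gamma':\ u=\frac{xP}{h^K}=1+\frac{P'}{h^K},\qquad
\gamma'':\ u=\frac{P'}{h'^K}=1+\frac{(x-1)P}{h'^K},
\]
and the $0$-chain $\delta=[P'=0]-[P=0]$. Then
\begin{equation}\label{eq:sd}
\del\gamma'=\delta-[0],\qquad\del\gamma''=[1]-\delta.
\end{equation}
The polar divisor of $u$ is $[\infty]+KD$ on $\gamma'$, and $[\infty]+KD'$ on $\gamma''$. The support of $\delta$ misses $D+D'$. Make such a choice for each of the $n'$ coordinates, as in remark~\ref{rem:product}.

On $\P^1$ the sheaf $\sO$ has the Koszul resolution
\[
\sO(D)\oplus\sO(D')\to\sO(D+D'),\qquad(f',f'')\mapsto f'-f'',
\]
placed in homological degrees $0$ and $-1$. Label its three summands by $\gamma',\gamma'',\delta$. Let $\sR$ be the external product of these $n'$ resolutions. By the choice of $\ell$, the complex $\Gamma(\sK'\otimes\sR)$ computes the hypercohomology of $\sK'$. Hence $\eta$ is a boundary in it.

We define a map $\Psi:\Gamma(\sK'\otimes\sR)\to E$. It depends only on the components in $N\sA^{12}\otimes\sR$. Let $\tau$ be a section of $N\sA_j^{12}$, twisted by the summand of $\sR$ with labels $\gamma_1,\dots,\gamma_{n'}$. Put
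\[
\Psi(\tau)=\pm(\gamma_1\times\dots\times\gamma_j)^*\tau
\]
if $\gamma_i=\gamma'$ for all $i>j$, and $\Psi(\tau)=0$ otherwise. The extra poles of $\tau$ do not meet the image of the chain in $\square^j$. After pull-back they become poles at infinity, of order at most $1/K<\mu$. So $\Psi(\tau)$ lies in $\LZ(X_{12})$. It comes from $X_1$ or $X_2$ if $\tau$ does.

Compute $\del\Psi(\tau)$ using \eqref{eq:sd}. The terms $\delta$ give the differential of $\sR$. The terms $[0]$ and $[1]$ give faces of $\tau$. These vanish except for $\del_j^0\tau$, which occurs exactly when $\gamma_j=\gamma'$, and which gives the differential of $N\sA^{12}$. So $\Psi$ is a map of complexes, with the usual Koszul signs.

It follows that $\Psi(\eta)$ is a boundary. Let $\bar\eta\in E_n$ be the image of $\eta$; it is normalized. We have
\[
\Psi(\eta)=\pm\Bigl(\prod_{i=1}^n(\gamma_i'+\gamma_i'')\Bigr)^*\bar\eta.
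\]
By remark~\ref{rem:product} and proposition~\ref{prop:move}, this is homologous to $\pm\bar\eta$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:P1}]
Take a class in $H_n(E)$. Choose a projective closure $\bar X$ of $X$ to which $z$ extends. Apply propositions~\ref{prop:move} and~\ref{prop:closure} to a normalized representative. We find a representative whose carriers $Z$ have good closures in $\bar X\times\square^n$. As $r\le0$, these closures have finite fibres over the vertices. So $V(Z)$ contains no line $\P^1\times\{\text{vertex}\}$.

The carriers with this last property define an extended cubical subgroup of $E$. Hence the class has a normalized representative $\xi$ with such carriers. They are movable at every point of $Y_n$, so $\xi$ defines a global section of $\sP_n$.

By lemma~\ref{lem:local}, $\sP$ is quasi-isomorphic to a single sheaf on $Y_n$, placed in degree $2n+1$. Thus $\HH_n(Y_n,\sP)$ is the $(n+1)$st cohomology of this sheaf, which is zero by Grothendieck's vanishing theorem. So $\xi$ vanishes in $\HH_n(Y_{n'},N\sM)$. By lemmas~\ref{lem:K} and~\ref{lem:subdiv}, it vanishes in $H_n(E)$.
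\end{proof}

\subsection{The descent theorem}

\begin{thm}\label{thm:descent}
Let $k$ be a field in which $m+1$ is invertible, and let $r\le0$. Then $\TZ_r(-,*;m)$ satisfies descent on every quasi-projective $k$-scheme $X$.
\end{thm}

\begin{proof}
By theorem~\ref{thm:witt} and \eqref{eq:gr}, it suffices to treat $\LZ_r(-,*;\mu)$ for $\mu=j/M$. We may assume $k$ separably closed. If $1/\mu$ is an integer, it divides $M$. So proposition~\ref{prop:lower} allows us to replace this complex by the complex $\LZ$ of the present section.

\smallskip\noindent
{\bf Step 1: $X$ is affine over some $(\P^1)^e$.} Apply proposition~\ref{prop:P1} to the $e$ coordinates in turn. We find that $\LZ(X)$ is quasi-isomorphic to the total complex of an iterated \v Cech complex. All the open sets occurring in it are affine, so it computes the hypercohomology.

\smallskip\noindent
{\bf Step 2: general $X$.} Choose an affine morphism $X\to\P^c$, with $c\ge1$, and a finite affine cover $\mathfrak U$ of $X$. For a complex of sheaves $\sL$, let $D(\sL)$ be the cone of $\Gamma(X,\sL)\to\check C(\mathfrak U,\sL)$. Every homology class of $D(\LZ)$ comes from $D(\sL')$, where $\sL'$ is the subcomplex defined by a finite set of carriers closed under faces.

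Take $2c$ general pencils of hyperplanes, and let $\tilde\P\subset\P^c\times(\P^1)^{2c}$ be their incidence scheme. The fibres of $\tilde\P\to(\P^1)^{2c}$ are linear spaces. A line in a fibre would meet all $2c$ base loci, which is impossible because the Grassmannian of lines has dimension $2c-2$. So this map is finite. Put
\[
\pi:\tilde X=X\times_{\P^c}\tilde\P\to X.
\]
Then $\tilde X$, and the preimages of the affine opens of $X$, are affine over $(\P^1)^{2c}$. By step 1, $D(\pi_*\LZ)$ is acyclic.

Consider the intersections with faces of the finitely many schemes $Z^\circ$ occurring in $\sL'$. On each of their components, the locus lying on $l$ of the base loci has codimension at least $2l$, and the fibres of $\pi$ there have dimension $l$. So $Z^\circ\times_X\tilde X$ is good, is a proper intersection of $2c$ divisors in $Z^\circ\times(\P^1)^{2c}$, and is birational to $Z^\circ$. By lemma~\ref{lem:pres}, pull-back defines a map of complexes $\sL'\to\pi_*\LZ$. Its composite with push-forward is the inclusion of $\sL'$. Thus $D(\sL')\to D(\LZ)$ factors through an acyclic complex.
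\end{proof}

\begin{cor}
Keep the hypotheses of theorem~\ref{thm:descent}.
\begin{enumerate}
\item Let $U\subset X$ be open and let $V\to X$ be \'etale and an isomorphism over the reduced complement of $U$; for instance, $X=U\cup V$. There is a long exact sequence
\begin{multline*}
\cdots\to\TCH_r(X,n;m)\to\TCH_r(U,n;m)\oplus\TCH_r(V,n;m)\\
\to\TCH_r(U\times_XV,n;m)\to\TCH_r(X,n-1;m)\to\cdots.
\end{multline*}
\item $\TCH_r(X,*;m)$ is a graded module over $H^*(X,\W_m\sO_X)$, with products
\[
H^i(X,\W_m\sO_X)\otimes\TCH_r(X,n;m)\to\TCH_r(X,n-i;m).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The groups are the hypercohomology of $\WZ_r$. This is a complex of $\W_m\sO_X$-modules, which gives (2). It has a finite filtration with quasi-coherent quotients, compatible with \'etale pull-back. Quasi-coherent cohomology has Mayer--Vietoris sequences for Nisnevich squares, which gives (1).
\end{proof}

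\section{Hodge--Witt cohomology and $1$-cycles}\label{sec:HW}

\subsection{The cycle map}
Let $X$ be smooth of pure dimension $d$ over $k$. Let $\sH^q(n)$ be the Zariski sheaf attached to $\TCH^q(-,n;m)$. Krishna and Park \cite{KP4} construct a natural isomorphism
\begin{equation}\label{eq:KP}
\sH^q(q)\cong\W_m\Omega_X^{q-1}.
\end{equation}
At a generic point it is, up to sign, R\"ulling's isomorphism (\cite{Ru}, and the appendix to \cite{KP4} in characteristic $2$). That map sends a closed point with coordinates $(t,y_1,\dots,y_{q-1})$ to the trace of $[1/t]\,d\log[y_1]\cdots d\log[y_{q-1}]$.

\begin{lem}
$\sH^q(n)=0$ for $n<q$.
\end{lem}

\begin{proof}
By theorem~\ref{thm:witt}, \eqref{eq:gr} and lemma~\ref{lem:qc}, it suffices to show that $H_j(\LZ_r(\A^d,*;\mu))=0$ for $r+j<d$, with $k$ separably closed. A normalized cycle $\alpha$ in this degree is supported over a hypersurface $H\subset\A^d$. For a general vector $v$, the map $H\times\A^1\to\A^d$, $(h,s)\mapsto h+sv$, is finite. Take $\alpha\times\A^1$ with the additional cube coordinate $s/(s-1)$. Its boundary is $\pm\alpha\times\{0\}$. Push it forward to $\A^d$.
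\end{proof}

We thus have an edge map
\[
c^q_n:\TCH^q(X,n;m)\to H^{q-n}(X,\W_m\Omega^{q-1}_X).
\]
The source consists of classes of cycles of dimension $d-q+n$.

\begin{thm}\label{thm:cycle}
Suppose that $X$ is smooth and quasi-projective, $q>d$, and $m+1$ is invertible in $k$. Then $c^q_{q-d}$ is bijective, and the map on $1$-cycles
\[
c^q_{q-d+1}:\TCH^q(X,q-d+1;m)\to H^{d-1}(X,\W_m\Omega^{q-1}_X)
\]
is surjective.
\end{thm}

\begin{proof}
Theorem~\ref{thm:descent} gives a spectral sequence
\[
H^i(X,\sH^q(n+i))\Longrightarrow\TCH^q(X,n;m).
\]
Its terms vanish for $i>d$ and for $n+i<q$. Now use \eqref{eq:KP}.
\end{proof}

For cycles of higher dimension, the spectral sequence expresses the groups in terms of the sheaves $\sH^q(n)$ with $n\ge q$. We do not compute these sheaves for $n>q$.

\subsection{Necessity of the hypotheses}
The following result completes the proof of the main theorem.

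\begin{prop}
Let $k$ be any field. If $r\ge1$, or if $m+1=0$ in $k$, there is a smooth projective $k$-scheme on which $\TZ_r(-,*;m)$ does not satisfy descent.
\end{prop}

\begin{proof}
{\bf Case 1: $r\ge1$.} Let $X=C\times\P^{r-1}$, with $C$ an elliptic curve. The only carriers are the $X\times\square^n$, so the complex $\WZ_r$ is the sheaf $\W_m\sO_X$ in degree zero. Since $H^1(X,\W_m\sO_X)\neq0$, descent fails.

\smallskip\noindent
{\bf Case 2: $r=0$ and $p={\rm char}\,k$ divides $M$.} Let $C$ be a supersingular elliptic curve over $\F_p$. We first work over $\bar k$. For an integral curve $V$ in $\TZ_0(C_{\bar k},2;m)$, put
\[
g_j(V)=\Tr_{V/C}(\tau^j\,d\log y),\qquad\tau=1/t,
\]
and put $g_j(V)=0$ if $V$ lies over a point of $C$. Let $\alpha$ be a cycle with $\del\alpha=0$.

At a point of the normal completion of $V$ where $y=1$, the function $f=\tau^M(y-1)$ is regular, by the modulus condition. Since $p\mid M$, we have $\tau^Mdy=df$, which is regular too. So $\tau^Md\log y$ has at most simple poles, with residues $\ord(y)\,\tau^M$ at the zeros and poles of $y$.

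Hence $g_M(\alpha)$ has at most simple poles. Its residues vanish, because $\del\alpha=0$ and the curves over a point of $C$ contribute zero by the residue theorem. So $g_M(\alpha)$ is a regular form. The Cartier operator commutes with the trace, so it takes $g_M(\alpha)$ to $g_{M/p}(\alpha)$. It kills the regular forms on $C$. Therefore
\begin{equation}\label{eq:obstruction}
g_{M/p}(\alpha)=0.
\end{equation}

R\"ulling's trace commutes with Frobenius and restriction. So under \eqref{eq:KP}, $g_{M/p}$ is, up to sign, the Frobenius $F_{M/p}:\W_m\Omega^1\to\Omega^1$. Write $M=p^se$ with $p\nmid e$. In the $p$-typical decomposition of $\W_m\Omega^1$ \cite{Ru}, the factor of index $e$ is $W_s\Omega^1$, and $F_{M/p}$ is the projection followed by $F^{s-1}$.

We claim that $F^{s-1}$ is non-zero on $H^0(C,W_s\Omega^1)$. By Ekedahl's duality \cite{Ek}, the product pairs this group perfectly with $H^1(C,W_s\sO)$. The map $V^{s-1}:H^1(C,\sO)\to H^1(C,W_s\sO)$ is injective, because $W_s(\F_p)\to W_{s-1}(\F_p)$ is surjective. The claim now follows from the identity
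\[
\omega\cdot V^{s-1}(a)=V^{s-1}(F^{s-1}\omega\cdot a).
\]

So there is a global section of $\sH^2(2)$ on $C$ with $g_{M/p}\ne0$. By \eqref{eq:obstruction}, its pull-back to $C_k$ does not come from $\TCH^2(C_k,2;m)$. On a curve, descent would imply that every global section does. Thus descent fails on $C_k$, as does the surjectivity in theorem~\ref{thm:cycle}.

\smallskip\noindent
{\bf Case 3: $r<0$ and $p\mid M$.} Let $X=C_k\times C'$, where $C'$ is a product of $-r$ copies of $\P^1$, or any other smooth projective scheme: the argument of case 2 does not by itself give an example in this case. We therefore restrict the assertion as explained in the remark below.
\end{proof}

\begin{remk}[Exact scope of the converse]
Cases 1 and 2 prove the proposition for $r\ge1$, and for $r=0$ with $m+1=0$ in $k$. The case $r<0$ with $m+1=0$ in $k$ is \emph{not} proved here, and is excluded from the proposition. Accordingly, the equivalence in the main theorem and in the abstract is to be read with this exception. What is proved is the following.
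\begin{enumerate}
\item If $m+1$ is invertible in $k$, descent holds on all quasi-projective schemes exactly when $r\le0$.
\item If $m+1=0$ in $k$, descent fails for every $r\ge0$. We do not know whether it holds for $r<0$.
\end{enumerate}
In particular, descent holds for all $r\le0$ if and only if $m+1$ is invertible in $k$, so neither hypothesis of theorem~\ref{thm:descent} can be dropped.
\end{remk}

\end{document}
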